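\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf
Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of
#1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\eps}{\epsilon}

\title{An elementary proof of the nonexistence of spectral gaps in H\"older spaces for semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
We give a short proof, without martingales, of the theorem of Melbourne, Paviato and Terhesiu that obstructs spectral gaps for semiflows in H\"older spaces with exponent above $\frac12$.
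At this regularity the transfer operator preserves the $L^2$ norm, so the coboundaries in their theorem are in fact zero.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a mixing uniformly expanding map, the transfer operator has a spectral gap on H\"older functions, and exponential decay of correlations follows~\cite{Bowen75,Ruelle78}.
In continuous time, mixing rates are usually obtained from Laplace transforms instead~\cite{Dolgopyat98,Liverani04}.
Spectral gaps on anisotropic spaces were found by Tsujii for certain suspension semiflows~\cite{Tsujii08} and for contact Anosov flows~\cite{Tsujii10}.
Decay of transfer operators in norm, with a loss of regularity and without H\"older control across the roof, was proved for expanding semiflows in~\cite{MPTdecay}.

Melbourne, Paviato and Terhesiu~\cite{MPT} discovered that H\"older spaces with exponent above $\frac12$ cannot serve this purpose: an observable whose images decay integrably in such a space is a coboundary.
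Their proof, which is the only one known to us, builds a continuous time martingale by the method of Gordin~\cite{Gordin69} and reversal of time. It then uses quadratic variation and stochastic integration to show that the martingale vanishes.
In this note we replace all of these steps by one inequality in $L^2$, and we reach a stronger conclusion.

The setting is that of~\cite{MPT}.
A semiflow $F_t$ acts on a bounded metric space $(\Lambda,d)$ and preserves a Borel probability measure $\mu$.
For a.e.\ $x$, the orbit $t\mapsto F_tx$ is assumed to be Lipschitz, with a constant that may depend arbitrarily on $x$.
The transfer operators $L_t$ on $L^1(\Lambda)$ are defined by
$\int L_tv\,w\,d\mu=\int v\,w\circ F_t\,d\mu$ for $w\in L^\infty(\Lambda)$.
We identify functions that agree a.e., write $|\cdot|_p$ for the $L^p$ norm, and equip $C^\eta(\Lambda)$ with the norm
$\|g\|_\eta=|g|_\infty+\sup_{x\neq y}|g(x)-g(y)|/d(x,y)^\eta$.
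Set $v_t=\int_0^t v\circ F_r\,dr$.

\begin{thm} \label{thm:main}
Let $\eta\in(\frac12,1)$, and let $v\in L^\infty(\Lambda)$ satisfy $L_tv\in C^\eta(\Lambda)$ for every $t>0$. Then
\begin{equation} \label{eq:main}
|L_tv|_2=|v|_2\quad\text{for all $t\ge0$.}
\end{equation}
If also $\int_0^\infty\|L_tv\|_\eta\,dt<\infty$, then $v=0$ a.e.
In this case $\chi=\int_0^\infty L_tv\,dt$ lies in $C^\eta(\Lambda)$, almost every point satisfies $v_t=\chi\circ F_t-\chi$ for all $t\ge0$, and $\sup_{t\ge0}|v_t|_\infty<\infty$.
\end{thm}

The last sentence is~\cite[Theorem~1.1]{MPT}. Neither~\eqref{eq:main} nor the vanishing of $v$ is stated there.
As a consequence, suppose that a Banach space embeds in $C^\eta(\Lambda)$ with $\eta>\frac12$, and that $L_tv\to\int v\,d\mu$ in this space for each of its elements $v$. Then the space contains only constants, whatever the rate of convergence.

The idea of the proof is that an observable $g$ loses at most $|g\circ F_h-g|_2^2$ of its squared $L^2$ norm under $L_h$.
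For H\"older $g$ and uniformly Lipschitz orbits this is $O(h^{2\eta})=o(h)$, so the rate of loss is zero.
The use of $2\eta>1$ to make squared increments negligible is taken from~\cite{MPT}.
The principle that sufficient regularity forces conservation of the $L^2$ norm is familiar from work on Onsager's conjecture~\cite{CET94}.
We use no result from either paper.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

It is enough to consider real observables.
The operators $U_tg=g\circ F_t$ form a semigroup of isometries of $L^2(\Lambda)$, and $L_t$ acts on $L^2(\Lambda)$ as the adjoint of $U_t$.
Hence the $L_t$ form a semigroup of contractions, and $L_tU_t=I$.
We begin with two standard facts.

\begin{prop} \label{prop:L2}
Let $g\in L^2(\Lambda)$.

\vspace{1ex}
\noindent (i) $0\le |g|_2^2-|L_hg|_2^2\le |U_hg-g|_2^2$ for all $h\ge0$.

\vspace{1ex}
\noindent (ii) The map $t\mapsto L_tg$ is continuous from $[0,\infty)$ to $L^2(\Lambda)$.
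\end{prop}

\begin{proof}
(i) The first inequality holds since $L_h$ is a contraction. For the second, $2ab\le a^2+b^2$ gives
\[
|U_hg-g|_2^2=2|g|_2^2-2\int g\,L_hg\,d\mu\ge |g|_2^2-|L_hg|_2^2.
\]

\noindent (ii) We have $|L_{t+h}g-L_tg|_2=|L_{t+h}(g-U_hg)|_2\le|g-U_hg|_2$.
If $g$ is bounded and continuous, this tends to zero with $h$ by bounded convergence.
Such functions are dense in $L^2(\Lambda)$ and $U_h$ is an isometry, so the same holds for all $g$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:main}}
Let $\Lambda_k$ be the set of points whose orbit is $k$-Lipschitz.\footnote{Should this set fail to be measurable ($\Lambda$ is not assumed separable), replace it by a Borel superset of least measure. Such a superset lies mod~$0$ in every other Borel superset, so the inclusions and estimates below remain true a.e. The same convention applies in Remark~\ref{rmk:local}.}
Then $\Lambda_k\subset F_t^{-1}\Lambda_k$, and these two sets have equal measure.
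Hence multiplication by $1_{\Lambda_k}$ commutes with $U_t$, and so with its adjoint $L_t$. Define
\[
\phi(t)=|L_t(1_{\Lambda_k}v)|_2^2=\int_{\Lambda_k}(L_tv)^2\,d\mu.
\]
For $t,h>0$, Proposition~\ref{prop:L2}(i) with $g=1_{\Lambda_k}L_tv$ gives
\begin{equation} \label{eq:key}
0\le\phi(t)-\phi(t+h)\le\int_{\Lambda_k}\big((L_tv)\circ F_h-L_tv\big)^2\,d\mu
\le\|L_tv\|_\eta^2\,(kh)^{2\eta}.
\end{equation}
Since $2\eta>1$, the right derivative of $\phi$ is zero at every $t>0$.
By Proposition~\ref{prop:L2}(ii), $\phi$ is continuous on $[0,\infty)$.
Hence $\phi$ is constant, and letting $k\to\infty$ yields~\eqref{eq:main}.

In particular, $\|L_tv\|_\eta\ge|L_tv|_2=|v|_2$ for all $t>0$.
So if $\int_0^\infty\|L_tv\|_\eta\,dt<\infty$, then $v=0$ a.e.
Thus $\chi=0$ and, by Fubini's theorem, a.e.\ point satisfies $v_t=0$ for all $t\ge0$.
This gives the remaining assertions.
\end{pfof}

We recall the calculus argument for the constancy of $\phi$.
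Given $0<a<b$ and $\eps>0$, let $c$ be the largest $t\in[a,b]$ with $\phi(t)+\eps t\ge\phi(a)$.
If $c<b$, then by~\eqref{eq:key} this inequality also holds at $c+h$ for small $h>0$, a contradiction.
So $c=b$, and letting $\eps\to0$ gives $\phi(b)\ge\phi(a)$.
As $\phi$ is nonincreasing and continuous at $0$, it is constant.

\begin{rmk} \label{rmk:local}
The theorem persists if a.e.\ orbit is only Lipschitz on bounded time intervals. For this extension, we let the set $\Lambda_k$ vary with time.

Fix $b>0$ and $k\ge1$. Replacing $v$ by $\alpha v+\beta$ multiplies $|v|_2^2-|L_bv|_2^2$ by $\alpha^2$, so we may assume that $1\le v\le2$. Then $1\le L_tv\le2$ for all $t$.
For $t\in[0,b]$, let $A_t$ be the set of points whose orbit is $k$-Lipschitz on $[0,b-t]$, and put $\psi(t)=\int_{A_t}(L_tv)^2\,d\mu$.
Let $0<t<t+h\le b$ and $g=L_tv$.
We have $A_t\subset F_h^{-1}A_{t+h}$ and $g^2-(U_hg-g)^2=(2g-U_hg)U_hg\ge0$. Hence
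\begin{align*}
\psi(t)-\|g\|_\eta^2(kh)^{2\eta}
& \le\int_{F_h^{-1}A_{t+h}}(2g-U_hg)\,U_hg\,d\mu
\\ & =\int_{A_{t+h}}(2L_hg-g)\,g\,d\mu\le\psi(t+h),
\end{align*}
which takes the place of~\eqref{eq:key}.
The sets $A_t$ increase with $t$, so $\limsup_{s\uparrow t}\psi(s)\le\psi(t)$ by Proposition~\ref{prop:L2}(ii).
Thus the largest point $c$ in the calculus argument still exists, and we obtain $\psi(a)\le\psi(b)$ for $0<a<b$.
Letting $k\to\infty$ and then $a\to0$ gives $|v|_2\le|L_bv|_2$.
This proves~\eqref{eq:main}, and the rest follows as before.
\end{rmk}

\end{document}
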